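\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pol}{\mathcal{P}}
\newcommand{\bd}{\partial\mathcal{P}}
\newcommand{\Vis}{\mathrm{Vis}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mws}{\mu_{\mathrm{WS}}}

\title{A Simple Algorithm for Maximum Witness Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Points of a polygon form a \emph{witness set} if no point of the polygon sees two of them. Jana, Pal, and Roy recently showed that a maximum witness set of a simple polygon can be found in $\oo(\rho^4n^6\log n)$ time, where the polygon has $n$ vertices, no three of them collinear, and $\rho$ of them are reflex.

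We give a short, self-contained proof of their theorem. Whether two visibility regions meet can be read from the boundary of the polygon, so the whole recursion can be carried out on intervals of the real line. The number of witnesses that fit behind a reflex vertex is then a monotone integer function of one variable, and it suffices to draw one line for each of its jumps. The resulting algorithm takes $\oo(\rho^3n^3\log n)$ time and allows collinear vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

A point $p$ of a polygon $\pol$ \emph{sees} a point $q$ if the closed segment $pq$ is contained in $\pol$. The points seen by $p$ form its \emph{visibility region} $\Vis(p)$. Covering $\pol$ with the fewest visibility regions is the \textsc{Art Gallery} problem. This paper concerns the corresponding packing problem. A finite set $W\subseteq\pol$ is a \emph{witness set} if the regions $\Vis(w)$, $w\in W$, are pairwise disjoint. Every witness needs a guard of its own, so $W$ certifies that fewer than $|W|$ guards cannot cover $\pol$.

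\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Maximum Witness Set}\\[2pt]
\textbf{Input:} The $n$ vertices of a simple polygon $\pol$, in boundary order.\\
\textbf{Output:} A witness set of $\pol$ with as many points as possible.
\end{minipage}}
\end{center}

We write $\mws(\pol)$ for the optimum and $\rho$ for the number of reflex vertices. The difficulty is that every point of $\pol$ is a candidate.

\subsection{Motivation and Related Work}

The \textsc{Art Gallery} problem is $\exists\RR$-complete~\cite{AAM}, which makes computable lower bounds valuable. Amit, Mitchell, and Packer~\cite{AMP} introduced witness sets for this purpose.

Exact algorithms first appeared for restricted polygons. Daescu et al.~\cite{DFMPS} solved the problem for monotone mountains in linear time. Das et al.~\cite{DDJPR} gave an algorithm for monotone polygons whose exponent depends on the optimum. They also observed that intersection graphs of visibility regions in a simple polygon are outerstring graphs, and so solved the version with a given finite set of candidates. Das, Mondal, and Roy~\cite{DMR} obtained a polynomial-time algorithm for weak visibility polygons. For general simple polygons, Jana et al.~\cite{JPRR} showed that $k$ witnesses can be found in polynomial time for every fixed $k$.

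Jana, Pal, and Roy~\cite{JPR} then gave the first polynomial-time algorithm for simple polygons with no three collinear vertices. It takes $\oo(\rho^4n^6\log n)$ time on a real RAM. They organize a witness set into a tree of regions and tabulate extremal subpolygons, called caps, indexed by a size, a reflex vertex, and a side. To fill the table, they compute the region visible from each stored cap, overlay the lines bounding these regions, and solve a scheduling problem for every cell and every type of cap. A separate phase places the root. We know of no other proof of their theorem, and we ask:

\begin{quote}
\emph{How little two-dimensional geometry is needed to find a maximum witness set?}
\end{quote}

\subsection{Our Results and Method}

If $\rho=0$, then $\pol$ is convex and any single vertex is optimal. We assume $\rho\ge1$ throughout. The following statement contains the main theorem of~\cite{JPR}.

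\begin{theorem}\label{thm:main}
A maximum witness set of any simple polygon with $n$ vertices and $\rho\ge 1$ reflex vertices can be computed in $\oo(\rho^3n^3\log n)$ time on a real RAM.
\end{theorem}

The proof rests on two ideas.

\medskip\noindent
\emph{Intervals in place of regions.}
Cut the boundary open at a vertex. The \emph{span} of $p$ is the smallest interval containing all boundary points that $p$ sees, and the unseen parts of the span are its \emph{gaps}. Two visibility regions are disjoint exactly when the two spans are disjoint or one span lies in a gap of the other. We therefore give each point the weight ``one plus the number of witnesses that fit in its gaps'', and look for disjoint spans of maximum total weight.

\medskip\noindent
\emph{One line for each jump.}
Every gap runs from a reflex vertex $r$ to the shadow that $r$ casts on the boundary. As the shadow moves away from $r$, the number of witnesses that fit in the gap can only grow, and it never exceeds $\rho$. So it changes at most $\rho$ times on each side of $r$. Drawing a line through $r$ for each change leads to $\oo(\rho n)$ lines in all, between which the weight is constant. This bound does not depend on how many intervals were computed earlier. We can thus keep one interval for every cell, and never need to compare or discard partial solutions.

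\medskip
These ideas replace the witness tree, the caps and their types, the table of extremal caps, the regions visible from caps, the admissibility tests, and the root phase of~\cite{JPR}. The passage from limiting objects to actual witnesses, which is only sketched there, becomes a short induction (Lemma~\ref{lem:sound}).

Several ingredients come from earlier work. From~\cite{JPR} we take the plan of rebuilding a line arrangement in rounds, sampling one point per cell, passing to an extreme corner of the cell, and scheduling boundary arcs. Our spans correspond to the boundary arcs of their caps. Weighting an interval by the best solution nested in it is Gavril's method for independent sets in circle graphs~\cite{Gav73} and in polygon-circle and interval-filament graphs~\cite{Gav00}. Alternation of chord endpoints is used in~\cite{DMR} to detect conflicts in weak visibility polygons. No result of these papers is assumed below.

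\paragraph*{Organization.}
Section~\ref{sec:prelim} collects standard facts about visibility. Section~\ref{sec:intervals} translates the problem to intervals, and Section~\ref{sec:dp} sets up the recursion and proves it correct. Section~\ref{sec:alg} states the algorithm and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The polygon $\pol$ includes its boundary $\bd$. A vertex is \emph{reflex} if its interior angle exceeds $\pi$. A \emph{chord} is a segment whose ends lie on $\bd$ and whose other points are interior to $\pol$.

We use three elementary facts. First, a chord cuts $\pol$ into two pieces, one for each boundary arc between its ends; hence two chords that cross at an interior point have ends that alternate along $\bd$. Second, two paths in $\pol$ must meet if their four ends are distinct and alternate along $\bd$. Third, a shortest path in $\pol$ is polygonal, and it turns only by wrapping around reflex vertices.

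Witnesses may be perturbed, as was also noted in~\cite{JPRR}.

\begin{observation}\label{obs:perturb}
Given a witness set and finitely many lines, there is a witness set of the same size that avoids these lines.
\end{observation}

\begin{proof}
The triples $(p,q,z)\in\pol^3$ in which $z$ sees both $p$ and $q$ form a compact set. So the pairs $(p,q)$ with $\Vis(p)\cap\Vis(q)\ne\emptyset$ form a closed set, and a witness set remains one after a small enough movement of its points within $\pol$. The points off the lines are dense in $\pol$.
\end{proof}

\begin{definition}
Let $\Lambda_0$ consist of the lines supporting the edges and the lines joining a reflex vertex to another vertex. A point of $\pol$ is \emph{generic} if it lies on none of them. A \emph{cell} is a nonempty open convex polygon consisting of generic points. A generic point $p$ \emph{grazes} a reflex vertex $r$ if $p$ sees $r$ and both edges at $r$ lie on the same side of the line $pr$.
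\end{definition}

A ray from a generic point $p$ runs along no edge. It therefore leaves $\pol$ as soon as it reaches a boundary point other than a grazed vertex. Suppose that $p$ grazes $r$. The line $pr$ contains no other vertex, so the ray from $p$ through $r$ first meets $\bd$ at $r$, and next meets it in the relative interior of an edge, where it leaves $\pol$. This last point is the \emph{shadow} $h_r(p)$, and the chord from $r$ to $h_r(p)$ is a \emph{window}; see Figure~\ref{fig:span}. The next lemma is standard~\cite{BLM,GMR}, and we prove it for completeness.

\begin{lemma}\label{lem:window}
\leavevmode
\begin{enumerate}
\item For generic $p$, the components of $\bd\setminus\Vis(p)$ are open arcs, one with ends $r$ and $h_r(p)$ for each vertex $r$ that $p$ grazes. We call this the \emph{hidden arc} of $r$.
\item All points of a cell graze the same vertices. For each such vertex $r$, they agree on the edge containing its shadow and on the direction in which its hidden arc leaves $r$.
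\end{enumerate}
\end{lemma}

\begin{proof}
(1) The window at $r$ cuts $\pol$ in two. Let the \emph{pocket} be the piece that borders the window on the side of the edges at $r$. On the other side, $\pol$ contains a small half-disk centered at $r$ that borders both the window and the segment $pr$. Thus $p$ is outside the pocket. A segment in $\pol$ from $p$ to the pocket must meet the window, and so runs along the ray $pr$. Hence $p$ sees the two ends of the boundary arc of the pocket and no other point of that arc.

Conversely, let $x\in\bd$ be unseen by $p$. A shortest path from $p$ to $x$ makes its first turn around a reflex vertex $r$. Then $p$ grazes $r$, and the path enters the pocket. It cannot return to the window, since $p$ reaches each point of the window by a straight segment. So $x$ lies on the hidden arc of $r$.

(2) Fix a reflex vertex $r$ and move $p$ within the cell. The line $pr$ turns about $r$ without meeting another vertex, and $p$ never meets $\bd$. Since edges do not cross, the line meets $p$, $r$, and the edges not incident to $r$ in a fixed order, and each edge at $r$ stays on a fixed side of it. These data determine whether $p$ grazes $r$, which edge contains $h_r(p)$, and on which side of the window the pocket lies.
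\end{proof}

\begin{observation}\label{obs:size}
$\mws(\pol)\le\rho$.
\end{observation}

\begin{proof}
By Observation~\ref{obs:perturb} we may take the witnesses to be generic. By Lemma~\ref{lem:window}, each witness sees all of $\bd$ or grazes a vertex. In both cases it sees a reflex vertex, and no other witness sees that vertex.
\end{proof}

\section{Witness Intervals}\label{sec:intervals}

Fix a vertex $o$ that is not reflex. Parametrize $\bd$ by $[0,n]$, starting and ending at $o$, with the vertices at the integers and constant speed on each edge. We identify boundary points with their parameters; the vertex $o$ has both $0$ and $n$. We write $\langle x,y\rangle$ for the open interval between $x$ and $y$, in whichever order they come.

\begin{definition}
The \emph{trace} of $p\in\pol$ is the nonempty compact set $T(p)=\{x\in[0,n]: p\text{ sees }x\}$. The \emph{span} of $p$ is $I(p)=[\min T(p),\max T(p)]$. The \emph{gaps} of $p$ are the components of the open set $G(p)=I(p)\setminus T(p)$.
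\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.68,line join=round,every node/.style={font=\small}]
\fill[black!15] (0,0)--(2,0)--(2.5,1.5)--(0,1.206)--cycle;
\fill[black!15] (6,2.5)--(8,3.389)--(8,4)--(6.5,4)--cycle;
\draw (0,0)--(2,0)--(2.5,1.5)--(3,0)--(8,0)--(8,4)--(6.5,4)--(6,2.5)--(5.5,4)--(0,4)--cycle;
\draw[blue,line width=1.6pt] (2.5,1.5)--(3,0)--(8,0)--(8,3.389);
\draw[blue,line width=1.6pt] (6,2.5)--(5.5,4)--(0,4)--(0,1.206);
\draw[dashed] (0,1.206)--(4.2,1.7)--(8,3.389);
\fill (4.2,1.7) circle (2.5pt) node[below] {$p$};
\fill (0,0) circle (2.5pt) node[left] {$o$};
\fill (2.5,1.5) circle (2.5pt) node[above] {$r$};
\fill (6,2.5) circle (2.5pt) node[below] {$s$};
\node[left] at (0,1.206) {$h_r(p)$};
\node[right] at (8,3.389) {$h_s(p)$};
\begin{scope}[shift={(10.3,1.8)},xscale=0.9]
\draw (0,0)--(10,0);
\draw[blue,line width=2.4pt] (2,0)--(4.847,0) (7,0)--(9.699,0);
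\foreach \x in {0,2,4.847,7,9.699,10} \draw (\x,-0.15)--(\x,0.15);
\node[left] at (0,0) {$0$};
\node[right] at (10,0) {$n$};
\node[above] at (2,0.15) {$r$};
\node[above] at (4.847,0.1) {$h_s(p)$};
\node[above] at (7,0.15) {$s$};
\node[above] at (9.699,0.1) {$h_r(p)$};
\node[below] at (5.92,0) {$G(p)$};
\draw[|-|] (2,-1.1)--(9.699,-1.1) node[midway,below] {$I(p)$};
\end{scope}
\end{tikzpicture}
\caption{The point $p$ grazes $r$ and $s$, and its trace is drawn in bold. The hidden arc of $r$ contains $o$ and determines the span. The hidden arc of $s$ is the only gap.}
\label{fig:span}
\end{figure}

\begin{lemma}\label{lem:disjoint}
Two points $p,q\in\pol$ have disjoint visibility regions if and only if
\[
I(p)\cap I(q)=\emptyset,\qquad\text{or}\qquad I(q)\subseteq G(p),\qquad\text{or}\qquad I(p)\subseteq G(q).
\]
\end{lemma}

\begin{proof}
By symmetry let $\min T(p)\le\min T(q)$. The third alternative is then impossible, and the condition says exactly that $T(p)\cap I(q)=\emptyset$. If the two traces meet, both sides of the equivalence are false. Assume therefore that they are disjoint.

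Suppose that $x\in T(p)\cap I(q)$. Then $\min T(p)<\min T(q)<x<\max T(q)$. Join the first and third of these points by two segments meeting at $p$, and the second and fourth by two segments meeting at $q$. The two paths have alternating ends, so they share a point. It is seen by both $p$ and $q$.

Conversely, suppose that $p$ and $q$ both see a point $z$. As the traces are disjoint, $z$ is interior to $\pol$. Take a chord through $z$ collinear with $p$, and a chord through $z$ collinear with $q$. The ends of the first lie in $T(p)$ and those of the second in $T(q)$. So the chords are different and cross at $z$, and their ends alternate. An end of the first thus lies between the ends of the second, and belongs to $T(p)\cap I(q)$.
\end{proof}

\begin{lemma}\label{lem:cell}
Let $c$ be a cell.
\begin{enumerate}
\item There is a set $R(c)$ of reflex vertices such that the gaps of every $p\in c$ are the intervals $\langle r,h_r(p)\rangle$ with $r\in R(c)$. Each of these maps $h_r$ is continuous on $c$.
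\item There is a closed interval $K(c)$, the \emph{core} of $c$, such that $K(c)\subseteq I(p)$ for every $p\in c$, and every open interval $J\supseteq K(c)$ contains $I(p)$ for some $p\in c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:window}(2), for each grazed vertex $r$ the map $h_r$ on $c$ is the central projection through $r$ onto a fixed edge. Moreover, whether the hidden arc of $r$ contains $o$ does not depend on $p\in c$. The gaps are the hidden arcs that do not contain $o$, which gives (1).

If no hidden arc contains $o$, then $I(p)=[0,n]$ throughout $c$, and we set $K(c)=[0,n]$. Otherwise let $o$ lie on the hidden arc of $r$, so that $I(p)$ has ends $r$ and $h_r(p)$. The image $h_r(c)$ is an open subsegment of one edge. Let $y$ be the end of this subsegment that is nearer to $r$ in $[0,n]$, and let $K(c)$ be the closed interval between $r$ and $y$. It lies in $I(p)$ for all $p\in c$. An open interval $J\supseteq K(c)$ contains some $y'\in h_r(c)$, and any point $p$ of $c$ on the line $ry'$ has $I(p)\subseteq J$.
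\end{proof}

The ends of $h_r(c)$ are projections of corners of $c$ other than $r$. So, given the hidden arcs of one point of $c$, we can find $K(c)$, and the point $p$ for a given $J$, by scanning these arcs and the corners of $c$.

\section{The Dynamic Programming}\label{sec:dp}

We build finite families $\cF_0,\cF_1,\dots,\cF_\rho$ of weighted closed intervals, starting with $\cF_0=\emptyset$. For an open set $U\subseteq\RR$, let
\[
f_t(U)=\text{the maximum total weight of pairwise disjoint members of $\cF_t$ contained in $U$}.
\]

\begin{definition}\label{def:round}
Suppose that $\cF_{t-1}$ is given. For each reflex vertex $r$, consider the step function
\[
g_{t,r}(y)=f_{t-1}(\langle r,y\rangle),\qquad y\in[0,n].
\]
It vanishes near $r$, and we call its points of discontinuity \emph{jumps}. Let $\Lambda_t$ consist of $\Lambda_0$ and the lines $ry$, where $r$ is a reflex vertex and $y$ is a jump of $g_{t,r}$. The open faces of the arrangement of $\Lambda_t$ that lie in $\pol$ are cells; let $C_t$ be the set of them. The family $\cF_t$ has one member for each $c\in C_t$, namely the core $K(c)$ with weight
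\[
\omega_t(c)=1+f_{t-1}(G(p)),\qquad\text{where } p\in c .
\]
\end{definition}

\begin{lemma}\label{lem:const}
The weight $\omega_t(c)$ does not depend on the choice of $p\in c$.
\end{lemma}

\begin{proof}
An interval contained in $G(p)$ lies in a single gap. So Lemma~\ref{lem:cell}(1) gives
\begin{equation}\label{eq:sum}
f_{t-1}(G(p))=\sum_{r\in R(c)}g_{t,r}(h_r(p)).
\end{equation}
As $p$ moves in $c$, the shadow $h_r(p)$ moves continuously. It never equals a jump $y$ of $g_{t,r}$, since $p$ would then lie on the line $ry\in\Lambda_t$. Hence every term of the sum is constant.
\end{proof}

The next two lemmas turn disjoint cores into witnesses and witnesses into disjoint cores.

\begin{lemma}\label{lem:sound}
For every $t$ and every open $U\subseteq\RR$, there is a witness set of size $f_t(U)$ whose spans all lie in $U$.
\end{lemma}

\begin{proof}
We use induction on $t$, taking the empty set for $t=0$. Let $K(c_1),\dots,K(c_m)$ be members of $\cF_t$ that attain $f_t(U)$. They are disjoint closed intervals in an open set, so they can be enlarged to disjoint open intervals $J_1,\dots,J_m\subseteq U$. By Lemma~\ref{lem:cell}(2), choose $p_j\in c_j$ with $I(p_j)\subseteq J_j$. By induction there is a witness set $W_j$ of size $f_{t-1}(G(p_j))$ whose spans lie in $G(p_j)$, and this size is $\omega_t(c_j)-1$ by Lemma~\ref{lem:const}. By Lemma~\ref{lem:disjoint}, the points $p_j$ and the sets $W_j$ together form a witness set. Its size is $\sum_j\omega_t(c_j)=f_t(U)$.
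\end{proof}

\begin{lemma}\label{lem:complete}
Let $W$ be a witness set of at most $t$ points that avoids the lines of $\Lambda_1\cup\dots\cup\Lambda_t$. If an open set $U$ contains all spans of $W$, then $f_t(U)\ge|W|$.
\end{lemma}

\begin{proof}
We again use induction, the case $t=0$ being trivial. Let $p_1,\dots,p_m$ be the points of $W$ whose spans are maximal under inclusion. By Lemma~\ref{lem:disjoint}, these spans are pairwise disjoint, and the other points of $W$ split into sets $W_1,\dots,W_m$ such that the spans of $W_j$ lie in $G(p_j)$. Let $c_j\in C_t$ contain $p_j$. Since $|W_j|\le t-1$, induction gives
\[
\omega_t(c_j)=1+f_{t-1}(G(p_j))\ge 1+|W_j|.
\]
The cores $K(c_j)\subseteq I(p_j)$ are pairwise disjoint and lie in $U$. Hence $f_t(U)\ge\sum_j(1+|W_j|)=|W|$.
\end{proof}

\section{Algorithm for Finding a Maximum Witness Set}\label{sec:alg}

Algorithm~\ref{alg:main} computes the families of Definition~\ref{def:round} in order and then reads off the witnesses. It calls three standard routines.
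\begin{itemize}
\item The arrangement of $m$ lines has size $\oo(m^2)$ and can be built in $\oo(m^2)$ time~\cite{EOS}.
\item The visibility region of a point of $\pol$ can be computed in $\oo(n)$ time~\cite{JS}.
\item Among $m$ weighted intervals, a heaviest disjoint subfamily can be found in $\oo(m\log m)$ time by \emph{weighted interval scheduling}~\cite[Section~6.1]{KT}. This routine sorts the intervals by their right ends and computes the optimal weight for every prefix of that order.
\end{itemize}

\begin{algorithm}[ht]
\caption{Maximum witness set}\label{alg:main}
\KwIn{a simple polygon $\pol$ with $\rho\ge1$ reflex vertices}
\KwOut{a witness set of size $\mws(\pol)$}
$\cF_0\gets\emptyset$\;
\For{$t=1,\dots,\rho$}{
  Compute the step function $g_{t,r}$ from $\cF_{t-1}$ for each reflex vertex $r$\;
  Build the arrangement of $\Lambda_t$ and list the cells $C_t$\;
  $\cF_t\gets$ the cores $K(c)$ with weights $\omega_t(c)$, for $c\in C_t$\;
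}
\Return the set built in the proof of Lemma~\ref{lem:sound} for $t=\rho$ and $U=\RR$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sound}, the output is a witness set of size $f_\rho(\RR)$. By Observations~\ref{obs:perturb} and~\ref{obs:size}, some maximum witness set avoids the finitely many lines drawn by the algorithm and has at most $\rho$ points. Lemma~\ref{lem:complete} gives $f_\rho(\RR)\ge\mws(\pol)$, so the output is optimal.

(Running time.) By Lemma~\ref{lem:sound} and Observation~\ref{obs:size}, each $g_{t,r}$ takes values in $\{0,\dots,\rho\}$. It is monotone on each side of $r$, so it has at most $2\rho$ jumps. Therefore
\[
|\Lambda_t|\le n+\rho n+2\rho^2=\oo(\rho n).
\]
Put $N=\rho^2n^2$. Every arrangement, and hence every family $\cF_t$, has size $\oo(N)$.

Consider one round. A single run of interval scheduling, on the members of $\cF_{t-1}$ strictly to the right of $r$, yields the whole of $g_{t,r}$ to the right of $r$. The left side is symmetric. So line~3 takes $\oo(\rho N\log n)$ time. The arrangement is built in $\oo(N)$ time. For each bounded face we take the mean $p$ of its corners, test whether $p\in\pol$, and if so compute $\Vis(p)$ and its hidden arcs. The test and the visibility computation take $\oo(n)$ time per face. We then evaluate~\eqref{eq:sum} by at most $\rho$ binary searches, and find the core by scanning the corners. All faces together have $\oo(N)$ corners. A round therefore takes $\oo(N(n+\rho\log n))$ time, and the $\rho$ rounds take $\oo(\rho^3n^3\log n)$ time.

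Finally, the recursion of line~6 makes one initial call and one further call for each witness, so at most $\rho+1$ calls. In each call $U$ has at most $\rho$ components. The call selects and schedules the cores contained in $U$ in $\oo(N\log n)$ time, and finds at most $\rho$ points $p_j$ and their gaps in $\oo(N+\rho n)$ time. This is within the stated bound.
\end{proof}

\paragraph*{AI Disclosure.}
This paper, including its proofs, was written by the AI system Claude.

\end{document}
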